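\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Bergman spaces]{A short proof of the real-variable atomic decomposition for Bergman spaces in the unit ball of $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:} 32A36, 32A50.}
\thanks{{\it Key words:} Bergman space, atomic decomposition, Carleson tube, reproducing formula.}


\begin{abstract}
We give an elementary proof of a theorem of Chen and Ouyang: for $0<p\le 1$ and $\alpha>-1$, each $f$ in the Bergman space $\A^p_\alpha(\Bn)$ can be written as $f=\sum_j\lambda_ja_j=\sum_j\lambda_jP_\alpha(a_j)$, with real-variable atoms $a_j$ and $\sum_j|\lambda_j|^p\lesssim\|f\|_{p,\alpha}^p$. The terms come from one linear formula: multiply $f$ by a member of a fixed partition of unity, differentiate along circles, and integrate along radii. No maximal function, Calder\'on--Zygmund decomposition, duality or density argument is needed.
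\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since Coifman's work \cite{Coifman}, many questions about Hardy spaces have been reduced to questions about atoms, that is, localized bounded functions with cancellation. For holomorphic Hardy spaces with $0<p\le1$, atomic decompositions were obtained on the ball by Garnett and Latter \cite{GL}, and on more general domains in \cite{KL,GP}, among other papers. For Bergman spaces, Coifman and Rochberg \cite{CR} found expansions in kernel functions. Decompositions of $\A^1_\alpha$ into real-variable atoms were obtained by duality in \cite{CW} and, with atoms carried by Carleson tubes, in \cite{CO1}. The theorem for all $0<p\le1$ and $\alpha>-1$ is due to Chen and Ouyang \cite{CO}.

Their proof follows the Hardy space model. It estimates non-tangential, tangential and grand maximal functions, takes Whitney coverings of level sets, corrects the pieces by orthogonal polynomials at two consecutive levels, and ends with a density argument. We show that all of these steps can be dropped. The idea is already visible for $p=1$. Let $T=-\ii\,\partial/\partial\theta$ be the derivative along the circles $\theta\mapsto e^{\ii\theta}z$. On holomorphic functions $T$ is the radial derivative. Hence, for a Whitney partition of unity $\{\varphi_j\}$ of the ball itself,
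\[
f(z)=f(0)+\sum_j\int_0^1T(\varphi_jf)(sz)\,\frac{ds}{s}.
\]
Each term is a multiple of an atom. It lives in the radial shadow of a Whitney box, which is essentially a Carleson tube. It has mean zero on every circle, being a $\theta$-derivative. It is no larger than $f$ is near the box, since the short integral gains what the derivative loses. For $p<1$ we replace $T$ by $\prod_{|k|<N}(T-k)$ and the fundamental theorem of calculus by a beta integral. The resulting terms are linear in $f$, and all but one are carried by Carleson tubes, as asked for in \cite[Remark 3.1]{CO2}.

The ingredients have precedents. Writing a holomorphic function in terms of tangential derivatives of its transversal antiderivatives is a device used by Herbig, McNeal and Straube \cite[Sections 1 and 3]{HMS} for Sobolev estimates of the Bergman projection. Obtaining atoms by cutting up a reproducing formula goes back to Calder\'on \cite{Calderon}; see \cite{FJ} for Besov spaces and \cite{CMT} for support-preserving potentials on domains. The contribution here is to combine these ideas, using an operator that produces all the required moments exactly, for every radial weight.

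Section \ref{pre} fixes notation, and Section \ref{formula} proves the reproducing formula. In Section \ref{result} we state the theorem and estimate the projection of an atom. The decomposition is carried out in Sections \ref{partition}--\ref{proof} and extended to $(p,q)_\alpha$-atoms in Section \ref{pq}. Section \ref{origin}, which the proof does not use, corrects a companion statement in \cite{CO} about atoms on small balls near the origin. References to \cite{CO} are to its arXiv version.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n,p,\alpha$ and $N$, and $X\approx Y$ if also $Y\lesssim X$. Apart from the textbook facts recalled in Section \ref{pre}, the proof of the main theorem uses only Cauchy's estimates and the sub-mean value inequality for $|f|^p$ on polydiscs.

\section{Preliminaries and notation}\label{pre}

Let $\Bn$ and $\Sn$ be the unit ball and sphere of $\mathbb{C}^n$, with normalized measures $v$ and $\sigma$, and let $\la z,w\ra=\sum_iz_i\overline{w}_i$. We fix $0<p\le1$ and $\alpha>-1$, and put
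\[
\kappa=n+1+\alpha,\qquad \mathbf{1}=(1,0,\dots,0),\qquad \hat z=z/|z|\quad(z\ne0).
\]

\subsection{Bergman spaces}

Let $dv_\alpha=c_\alpha(1-|z|^2)^\alpha dv$ have total mass one. In polar coordinates $z=t\eta$ it equals $2nc_\alpha t^{2n-1}(1-t^2)^\alpha dt\,d\sigma(\eta)$. The (quasi-)norm of $L^p_\alpha=L^p(\Bn,dv_\alpha)$ is written $\|\cdot\|_{p,\alpha}$, and $\A^p_\alpha$ is the subspace of holomorphic functions. By the sub-mean value inequality, $\|f\|_{p,\alpha}$ controls the supremum of a holomorphic $f$ on each compact set, so $\A^p_\alpha$ is closed. The orthogonal projection of $L^2_\alpha$ onto $\A^2_\alpha$ is given by
\[
P_\alpha a(z)=\int_{\Bn}K^\alpha(z,w)a(w)\,dv_\alpha(w),\qquad K^\alpha(z,w)=(1-\la z,w\ra)^{-\kappa};
\]
see \cite[Chapter 2]{Zhu}.

\subsection{Caps, tubes and balls}

For $\zeta\in\Sn$ and $t>0$ define the cap and the Carleson tube
\[
S(\zeta,t)=\{\eta\in\Sn:|1-\la\eta,\zeta\ra|<t\},\qquad
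Q(\zeta,t)=\{z\in\Bn:|1-\la z,\zeta\ra|<t\}.
\]
Tubes are convex. By \cite[Section 5.1]{Rudin}, $|1-\la\eta,\zeta\ra|^{1/2}$ is a metric on $\Sn$, and
\begin{equation}\label{cap}
\sigma(S(\zeta,t))\approx t^n,\qquad 0<t\le2.
\end{equation}
The atoms of \cite{CO} live on the balls $B^\varrho(z_0,r)=\{z\in\Bn:\varrho(z,z_0)<r\}$, where
\[
\varrho(z,w)=\big||z|-|w|\big|+|1-\la\hat z,\hat w\ra|\quad\text{if } z,w\neq0,
\]
and $\varrho(z,w)=|z|+|w|$ otherwise.

\begin{lemma}\label{geometry}
Let $\zeta\in\Sn$.
\begin{enumerate}[{\rm (1)}]
\item $v_\alpha(Q(\zeta,t))\lesssim t^\kappa$ for all $t>0$.
\item If $0<\delta\le1/4$, then $Q(\zeta,4\delta)\subset B^\varrho((1-\delta)\zeta,12\delta)\subset Q(\zeta,13\delta)$.
\item If $0<r\le1/2\le|z_0|$, then $v_\alpha(B^\varrho(z_0,r))\gtrsim r^{n+1}\max(r,1-|z_0|)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $|1-\la z,\zeta\ra|$ is at least $1-|z|$, and it differs from $|1-\la\hat z,\zeta\ra|$ by at most $1-|z|$. So a nonzero $z\in Q(\zeta,t)$ has $1-|z|<t$ and $\hat z\in S(\zeta,2t)$. This gives (1) and the first inclusion in (2). The second follows from $|1-\la z,\zeta\ra|\le\delta+\varrho(z,(1-\delta)\zeta)$. The ball in (3) contains all $t\eta$ with $r/4<|z_0|-t<r/2$ and $\eta\in S(\hat z_0,r/2)$, and for these $t>1/4$ and $1-t\approx\max(r,1-|z_0|)$.
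\end{proof}

\subsection{Local coordinates}

To each $z_0\in\Bn$ attach unitary coordinates in which $z_0=|z_0|\mathbf{1}$. Any choice will do, in particular that of \cite{CO}. Let $\Theta(z_0,z)\in\mathbb{R}^{2n}$ list the real and imaginary parts of the successive coordinates of $z-z_0$. For a multi-index $J=(j_1,\dots,j_{2n})$, let $D^J_{z_0}$ be the corresponding partial derivative, and set
\[
|J|=j_1+\dots+j_{2n},\qquad d(J)=j_1+j_2+\tfrac12(j_3+\dots+j_{2n}).
\]
Writing $z=(z_1,z')$, we have
\begin{equation}\label{tangential}
|z'|^2\le1-|z_1|^2\le2|1-z_1|\qquad\text{for }|z|\le1.
\end{equation}

\section{A reproducing formula}\label{formula}

Fix an integer $N\ge1$. For functions $u$ that are smooth along each circle $\theta\mapsto e^{\ii\theta}z$, put
\[
Tu(z)=-\ii\,\frac{d}{d\theta}u(e^{\ii\theta}z)\Big|_{\theta=0},\qquad
L=\prod_{k=1-N}^{N-1}(T-k).
\]
Thus $L$ has order $2N-1$. For locally bounded Borel functions $u$ with $u(z)=O(|z|^N)$ at the origin, put
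\[
Vu(z)=\frac1{(2N-2)!}\int_0^1(1-s)^{2N-2}s^{-N}u(sz)\,ds .
\]
If $f=\sum_mf_m$ is the homogeneous expansion of a holomorphic function on $\Bn$, Cauchy's estimates on the complex line through $z$ give
\begin{equation}\label{homog}
|f_m(z)|\le(|z|/R)^m\sup_{|w|\le R}|f(w)|,\qquad 0<R<1.
\end{equation}

\begin{lemma}\label{reproduce}
If $f$ is holomorphic on $\Bn$, then $f=\sum_{m<N}f_m+VLf$.
\end{lemma}

\begin{proof}
Since $Tf_m=mf_m$, we have $Lf_m=0$ for $m<N$. For $m\ge N$,
\[
Lf_m=\frac{(m+N-1)!}{(m-N)!}\,f_m,\qquad Vf_m=\frac{(m-N)!}{(m+N-1)!}\,f_m,
\]
the latter by Euler's beta integral. By \eqref{homog}, both operators may be applied term by term.
\end{proof}

Below, a polynomial means a polynomial in $z$ and $\overline z$.

\begin{lemma}\label{cancel}
Let $u$ be a Borel function on $\Bn$ that is smooth along circles and vanishes for $|z|<1/2$, and suppose that $Lu$ is bounded. Then, for each polynomial $\pi$ of degree less than $N$,
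\[
\int_{|z|<\rho}(VLu)\,\pi\,dv_\alpha=0,\qquad 0<\rho\le1.
\]
\end{lemma}

\begin{proof}
The operator $T-k$ annihilates the $k$th Fourier coefficient on each circle. So the Fourier coefficients of $\theta\mapsto Lu(se^{\ii\theta}z)$ vanish for $|k|<N$. On the other hand, $\theta\mapsto\pi(e^{\ii\theta}z)$ is a trigonometric polynomial of degree less than $N$. The product of these two functions therefore has mean zero in $\theta$. Now integrate in $s$ and $z$, and use the invariance of $v_\alpha$ under $z\mapsto e^{\ii\theta}z$.
\end{proof}

\section{Statement of main results}\label{result}

Let $N_{p,\alpha}=[2\max(n+1,\kappa)(1/p-1)]+1$, with $[x]$ the integer part of $x$. From now on $N\ge N_{p,\alpha}$, which means that
\begin{equation}\label{N}
Np/2>\max(n+1,\kappa)\,(1-p).
\end{equation}
For $B=B^\varrho(z_0,r)$ and $\phi\in C^\infty(B)$, set
\[
\|\phi\|_{\mathcal S_N(B)}=\sum_{|J|=N}r^{d(J)}\|D^J_{z_0}\phi\|_{L^\infty(B)}.
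\]

\begin{definition}[{\cite[Definition 4.1]{CO}}]\label{atom}
The $(p,\infty,N)_\alpha$-atoms are the measurable functions $a$ with $\|a\|_{L^\infty}\le1$, together with those for which some ball $B=B^\varrho(z_0,r)$ satisfies
\begin{enumerate}[{\rm (1)}]
\item $a=0$ outside $B$;
\item $|a|\le v_\alpha(B)^{-1/p}$;
\item $\int a\,dv_\alpha=0$;
\item $\big|\int a\phi\,dv_\alpha\big|\le\|\phi\|_{\mathcal S_N(B)}\,v_\alpha(B)^{1-1/p}$ for every $\phi\in C^\infty(B)$.
\end{enumerate}
\end{definition}

Condition (4) forces $a$ to annihilate all polynomials of degree less than $N$.

\begin{theorem}\label{synthesis}
Let $a$ be a $(p,\infty,N)_\alpha$-atom.
\begin{enumerate}[{\rm (1)}]
\item $\|a\|_{p,\alpha}\le1$.
\item If $\|a\|_{L^\infty}\le1$, or if the center of its ball satisfies $|z_0|\ge1/2$, then $\|P_\alpha a\|_{p,\alpha}\lesssim1$.
\end{enumerate}
\end{theorem}

Our main object is the next statement, which contains \cite[Theorem 4.2]{CO}.

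\begin{theorem}\label{main}
Let $0<p\le1$, $\alpha>-1$ and $N\ge N_{p,\alpha}$. For every $f\in\A^p_\alpha$ there are scalars $\lambda_j$ and $(p,\infty,N)_\alpha$-atoms $a_j$, $j\ge0$, with the following properties.
\begin{enumerate}[{\rm (1)}]
\item $f=\sum_j\lambda_ja_j$ as distributions. More generally, if $\Phi\in C^\infty(\Bn)$ has bounded derivatives up to order $N$, then
\begin{equation}\label{pairing}
\lim_{\rho\to1^-}\int_{|z|<\rho}f\Phi\,dv_\alpha=\sum_j\lambda_j\int_{\Bn}a_j\Phi\,dv_\alpha,
\end{equation}
and the series converges absolutely.
\item $\sum_j\lambda_ja_j$ converges unconditionally to $f$ in $L^p_\alpha$.
\item $\sum_j\lambda_jP_\alpha(a_j)$ converges unconditionally to $f$ in $\A^p_\alpha$.
\item $\sum_j|\lambda_j|^p\lesssim\|f\|^p_{p,\alpha}$.
\end{enumerate}
Moreover,
\begin{equation}\label{norm}
\|f\|_{p,\alpha}^p\approx\inf\Big\{\sum_j|\lambda_j|^p:\ f=\sum_j\lambda_jP_\alpha(a_j)\Big\}.
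\end{equation}
The infimum may run over all atomic decompositions satisfying {\rm (1)--(3)}, or over all those that satisfy {\rm (3)} and use atoms as in Theorem {\rm\ref{synthesis}(2)}.
\end{theorem}

\begin{remark}\rm
One could also read \eqref{norm} as requiring only (3) while allowing all atoms. Section \ref{origin} shows that this version is true when $N\ge3n(1/p-1)$ and false otherwise.
\end{remark}

Theorem \ref{synthesis} follows from the usual splitting into a near and a far region, as in \cite{CO}. Measuring distance by $|1-\la z,z_0\ra|$ reduces the kernel estimate to Taylor's formula in one variable.

\begin{proof}[Proof of Theorem \ref{synthesis}]
Part (1) is clear. If $|a|\lesssim1$, then $\|P_\alpha a\|_{p,\alpha}\le\|P_\alpha a\|_{2,\alpha}\lesssim1$. By Lemma \ref{geometry}(3) this covers the case $r>1/2$ of (2). So let $z_0=|z_0|\mathbf 1$ and $r\le1/2\le|z_0|$, and put
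\[
h=\max(r,1-|z_0|),\qquad D=D(z)=|1-\la z,z_0\ra|.
\]
Then $D\ge1-|z_0|$ and $|1-z_1|\le2D$. Lemma \ref{geometry} gives
\begin{equation}\label{volumes}
v_\alpha(\{D<t\})\lesssim t^\kappa,\qquad v_\alpha(B)\gtrsim h^\kappa(r/h)^{n+1}.
\end{equation}

If $E=\{D<64r\}$ is not empty, then $h\approx r$, so $v_\alpha(E)\lesssim v_\alpha(B)$. By H\"older's inequality,
\[
\int_E|P_\alpha a|^p\,dv_\alpha\le v_\alpha(E)^{1-p/2}\|a\|_{2,\alpha}^p\lesssim1.
\]

Let $z\notin E$ and $w\in B$. Then $\big|w_1-|z_0|\big|<r$, while \eqref{tangential}, applied to $\hat w$ and to $z$, gives $|w'|^2<2r$ and $|z'|^2\le4D$. Hence $u=\la z,w-z_0\ra$ satisfies
\[
|u|\le r+\sqrt{8rD}\le4\sqrt{rD}\le D/2.
\]
So $K^\alpha(z,w)=(1-\la z,z_0\ra-u)^{-\kappa}$ differs from its Taylor polynomial of degree $N-1$ in $u$ by $O(|u|^ND^{-\kappa-N})$. Since $a$ annihilates that polynomial,
\[
|P_\alpha a(z)|\lesssim v_\alpha(B)^{1-1/p}\,r^{N/2}D^{-\kappa-N/2}.
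\]
Outside $E$ we have $D\ge h$, and $p(\kappa+N/2)>\kappa$ by \eqref{N}. Summing over the sets $\{2^kh\le D<2^{k+1}h\}$ with the help of \eqref{volumes}, we obtain
\[
\int_{\Bn\setminus E}|P_\alpha a|^p\,dv_\alpha
\lesssim\Big(\frac{h^\kappa}{v_\alpha(B)}\Big)^{1-p}\Big(\frac rh\Big)^{Np/2}
\lesssim\Big(\frac rh\Big)^{Np/2-(n+1)(1-p)}\le1. \qedhere
\]
\end{proof}

\section{Atomic decomposition}\label{decomposition}

We apply the formula of Lemma \ref{reproduce} to the pieces of $f$ cut out by a partition of unity that does not depend on $f$.

\subsection{A partition of unity}\label{partition}

For each $\delta\in\{2^{-2},2^{-3},\dots\}$ choose a maximal set $Z_\delta\subset\Sn$ whose distinct points satisfy $|1-\la\zeta,\eta\ra|\ge\delta$. The caps $S(\zeta,\delta)$, $\zeta\in Z_\delta$, cover $\Sn$, and the caps $S(\zeta,\delta/4)$ are disjoint. By \eqref{cap}, $Z_\delta$ is finite and the caps $S(\zeta,13\delta)$ have overlap bounded in terms of $n$. Enumerate the pairs $(\delta,\zeta)$ with $\zeta\in Z_\delta$ as $(\delta_j,\zeta_j)$, $j\ge1$, and set
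\begin{align*}
E_j&=\{z:\ \delta_j<1-|z|\le2\delta_j,\ \hat z\in S(\zeta_j,2\delta_j)\},\\
W_j&=\{z:\ \delta_j/4<1-|z|<3\delta_j,\ \hat z\in S(\zeta_j,13\delta_j)\}.
\end{align*}
The sets $W_j$ have bounded overlap. Thus, for $f\in\A^p_\alpha$,
\begin{equation}\label{M}
\sum_{j\ge1}M_j^p\lesssim\|f\|_{p,\alpha}^p,\qquad\text{where}\quad M_j=\Big(\int_{W_j}|f|^p\,dv_\alpha\Big)^{1/p}.
\end{equation}

Fix a smooth $\psi\ge0$ on $\mathbb C$, with compact support in $\{|u|<2\}$ and equal to $1$ on $\{|u|\le1\}$. For $j\ge1$ let
\[
\varphi_j(z)=\frac{\psi\big((1-\la\hat z,\zeta_j\ra)/\delta_j\big)}{\sum_{\zeta\in Z_{\delta_j}}\psi\big((1-\la\hat z,\zeta\ra)/\delta_j\big)}\qquad\text{if }\delta_j<1-|z|\le2\delta_j,
\]
and $\varphi_j(z)=0$ otherwise. Let $\varphi_0$ be the characteristic function of $\{|z|<1/2\}$. Then $\sum_{j\ge0}\varphi_j=1$, and the sum is locally finite in $\Bn$. The jumps in the radial direction are harmless, because $T$ acts along circles.

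\begin{lemma}\label{local}
For $f\in\A^p_\alpha$ and $j\ge1$, we have $|L(\varphi_jf)|\lesssim\delta_j^{1-2N}\,\delta_j^{-\kappa/p}M_j\,\chi_{E_j}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_j$ and let $0\le l\le2N-1$. The denominator of $\varphi_j$ is at least $1$ and locally has a bounded number of nonzero terms. So the chain rule gives $|T^l\varphi_j|\lesssim\delta^{-l}\chi_{E_j}$. By Leibniz's rule, it suffices to prove that $|T^lf(z)|\lesssim\delta^{-l-\kappa/p}M_j$ for $z\in E_j$.

Take coordinates in which $z=|z|\mathbf 1$, and consider the polydisc
\[
\Pi=\big\{w:\ \big|w_1-|z|\big|<\delta/4,\ \ |w_i|^2<\delta/(4n)\ \text{for } i\ge2\big\}.
\]
Its points satisfy $|w|^2<1-\delta/2$ and $1-|w|\le|1-w_1|<9\delta/4$. Hence $\hat w\in S(\hat z,9\delta/2)\subset S(\zeta_j,13\delta)$, and $\Pi\subset W_j$. The volume of $\Pi$ is comparable to $\delta^{n+1}$, and $(1-|w|^2)^\alpha\approx\delta^\alpha$ on it. The sub-mean value inequality therefore gives $|f|\lesssim\delta^{-\kappa/p}M_j$ on the concentric polydisc with half the radii. That polydisc contains $e^{\ii\theta}z$ for all complex $\theta$ with $|\theta|\le\delta/16$, so Cauchy's estimates in $\theta$ finish the proof.
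\end{proof}

\subsection{Construction of atoms}\label{construction}

Given $f\in\A^p_\alpha$, define
\begin{equation}\label{pieces}
b_0=\sum_{m<N}f_m+VL(\varphi_0f),\qquad b_j=VL(\varphi_jf)\quad(j\ge1).
\end{equation}
By Lemma \ref{reproduce}, $f=\sum_{j\ge0}b_j$, and only finitely many terms are nonzero on each ball $\{|z|\le\rho\}$ with $\rho<1$. For $j\ge1$ put
\[
x_j=(1-\delta_j)\zeta_j,\qquad Q_j=Q(\zeta_j,4\delta_j),\qquad B_j=B^\varrho(x_j,12\delta_j).
\]
By Lemma \ref{geometry}, $x_j\in Q_j\subset B_j$ and $v_\alpha(B_j)\lesssim\delta_j^\kappa$. Finally, let
\[
\lambda_0=\sup|b_0|,\qquad \lambda_j=v_\alpha(B_j)^{1/p}\sup|b_j|\quad(j\ge1),
\]
and $a_j=b_j/\lambda_j$, with $a_j=0$ if $\lambda_j=0$.

\medskip
I. {\it Support.}\; Let $j\ge1$ and $0<s<1$. If $L(\varphi_jf)(sz)\ne0$, then $sz\in E_j$, so
\begin{equation}\label{shadow}
s\ge1-2\delta_j\ge1/2,\qquad |z|\ge1-2\delta_j,\qquad\hat z\in S(\zeta_j,2\delta_j).
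\end{equation}
In particular, $b_j$ vanishes outside $Q_j$.

\medskip
II. {\it Size and coefficients.}\; For $j\ge1$, Lemma \ref{local} and \eqref{shadow} give
\begin{equation}\label{size}
|b_j|\lesssim\delta_j^{1-2N}\delta_j^{-\kappa/p}M_j\int_{1-2\delta_j}^1(1-s)^{2N-2}\,ds\lesssim\delta_j^{-\kappa/p}M_j,
\end{equation}
so $\lambda_j\lesssim M_j$. Next, \eqref{homog} with $R=3/4$ gives $|f_m(z)|\lesssim(4|z|/3)^m\|f\|_{p,\alpha}$. Thus
\[
|L(\varphi_0f)(z)|\lesssim\varphi_0(z)\sum_{m\ge N}m^{2N-1}|f_m(z)|\lesssim|z|^N\|f\|_{p,\alpha},
\]
and so $\lambda_0\lesssim\|f\|_{p,\alpha}$. With \eqref{M} we obtain
\begin{equation}\label{coefficients}
\sum_{j\ge0}\lambda_j^p\lesssim\|f\|_{p,\alpha}^p.
\end{equation}

\medskip
III. {\it Vanishing and moment conditions.}\; Let $j\ge1$, and let $\phi\in C^\infty(B_j)$ with $\|\phi\|_{\mathcal S_N(B_j)}<\infty$. Let $\pi$ be its Taylor polynomial of degree $N-1$ at $x_j$. In the coordinates attached to $x_j$, a point $z\in Q_j$ has $|z_1-(1-\delta_j)|<5\delta_j$ and, by \eqref{tangential}, $|z'|^2<8\delta_j$. Hence $|\Theta(x_j,z)^J|\le(12\delta_j)^{d(J)}$. Since $Q_j$ is convex, Taylor's formula gives $|\phi-\pi|\le\|\phi\|_{\mathcal S_N(B_j)}$ on $Q_j$. By Lemma \ref{cancel} we may subtract $\pi$ from $\phi$, so
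\begin{equation}\label{moment}
\Big|\int_{|z|<\rho}b_j\phi\,dv_\alpha\Big|\le\|\phi\|_{\mathcal S_N(B_j)}\,v_\alpha(B_j)\sup|b_j|,\qquad0<\rho\le1.
\end{equation}
For $\rho=1$ this is condition (4) of Definition \ref{atom} for $a_j$, and $\phi=1$ gives condition (3). Since $|a_0|\le1$ and $|x_j|\ge3/4$, every $a_j$ is an atom of the kind covered by Theorem \ref{synthesis}(2).

\subsection{Proof of Theorem \ref{main}}\label{proof}

Assertion (4) is \eqref{coefficients}. It implies $\sum_j\|\lambda_ja_j\|_{p,\alpha}^p<\infty$, and the pointwise sum of the $\lambda_ja_j$ is $f$. This proves (2).

Let $\Phi$ be as in (1). For $\rho<1$ we have the finite sum
\[
\int_{|z|<\rho}f\Phi\,dv_\alpha=\sum_j\int_{|z|<\rho}b_j\Phi\,dv_\alpha .
\]
Since $d(J)\ge|J|/2$, we have $\|\Phi\|_{\mathcal S_N(B_j)}\lesssim\delta_j^{N/2}\|\Phi\|_{C^N}$. For $j\ge1$ and all $\rho\le1$, it follows from \eqref{moment}, \eqref{size} and \eqref{N} that
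\[
\Big|\int_{|z|<\rho}b_j\Phi\,dv_\alpha\Big|\lesssim\delta_j^{N/2+\kappa-\kappa/p}M_j\|\Phi\|_{C^N}\le M_j\|\Phi\|_{C^N}.
\]
As $\{M_j\}\in\ell^p\subset\ell^1$, dominated convergence yields (1).

By \eqref{coefficients} and Theorem \ref{synthesis}(2), the series $\sum_j\lambda_jP_\alpha(a_j)$ converges unconditionally in $\A^p_\alpha$, and hence pointwise. To find its sum at $z\in\Bn$, take $\Phi=K^\alpha(z,\cdot)$ in \eqref{pairing}. When the kernel is expanded in powers of $\la z,w\ra$, only the $m$th power contributes to the integral against $f_m(w)$ over a sphere. Since $P_\alpha f_m=f_m$, polar coordinates give
\[
\int_{|w|<\rho}K^\alpha(z,w)f(w)\,dv_\alpha(w)=\sum_m\frac{\int_{|w|<\rho}|w|^{2m}\,dv_\alpha}{\int_{\Bn}|w|^{2m}\,dv_\alpha}\,f_m(z).
\]
The quotients increase to $1$ as $\rho\to1$, and $\sum_m|f_m(z)|<\infty$. So the limit is $f(z)$, which proves (3).

Finally, (4) bounds both infima in \eqref{norm} by $C\|f\|^p_{p,\alpha}$. The reverse bounds follow from the subadditivity of $\|\cdot\|_{p,\alpha}^p$, together with part (1) of Theorem \ref{synthesis} for the first infimum and part (2) for the second. \hfill$\Box$

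\begin{remark}\rm
Once $N$ is fixed, the linear maps $f\mapsto b_j$ in \eqref{pieces} do not depend on $p$ or $\alpha$. Step III also shows that the same atoms satisfy the moment condition of every order less than $N$.
\end{remark}

\subsection{The case of $(p,q)_\alpha$-atoms}\label{pq}

For $1\le q<\infty$ with $q>p$, the $(p,q,N)_\alpha$-atoms are defined by replacing condition (2) of Definition \ref{atom} with $\|a\|_{q,\alpha}\le v_\alpha(B)^{1/q-1/p}$. Every $(p,\infty,N)_\alpha$-atom is such an atom, so assertions (1)--(4) of Theorem \ref{main} carry over. Theorem \ref{synthesis}(1) holds by H\"older's inequality.

If $q>1$, then $P_\alpha$ is bounded on $L^q_\alpha$ \cite[Theorem 2.11]{Zhu}. The proof of Theorem \ref{synthesis}(2) then works with $L^q_\alpha$ in place of $L^2_\alpha$, since the only size bound used outside $E$ is $\|a\|_{1,\alpha}\le v_\alpha(B)^{1-1/p}$. Thus \eqref{norm} holds too, with constants that also depend on $q$.

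\subsection{Atoms near the origin}\label{origin}

In \cite[Theorem 4.1]{CO} the bound $\|P_\alpha a\|_{p,\alpha}\lesssim1$ is stated for all atoms. However, the volume estimate of Lemma \ref{geometry}(3) fails for balls that shrink to the origin, where $\varrho$ is singular. Our decomposition uses no such balls. For completeness we determine when the bound holds for them.

\begin{proposition}\label{central}
Let $N\ge N_{p,\alpha}$. The bound $\|P_\alpha a\|_{p,\alpha}\lesssim1$ holds for all $(p,\infty,N)_\alpha$-atoms if and only if $N\ge3n(1/p-1)$. In every case it holds for atoms with $|z_0|+r\ge c>0$, with a constant that also depends on $c$.
\end{proposition}

\begin{proof}
Put $\varepsilon=1/p-1$ and $\mu=|z_0|+r$. By Theorem \ref{synthesis} we may assume $|z_0|<1/2$. Take coordinates with $z_0=|z_0|\mathbf 1$. If $r\le1/4$, then $B$ contains all $t\eta$ with $r/4<t-|z_0|<r/2$ and $\eta\in S(\mathbf 1,r/2)$, so
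\[
v_\alpha(B)\gtrsim\mu^{2n-1}r^{n+1}.
\]
It follows that $|a|\lesssim1$ when $r\ge1/4$, which settles that case.

Let $r<1/4$. Points $w\in B$ satisfy $|w-z_0|\le r+\mu\sqrt{2r}$ and $|w|<3/4$. On $\{|w|<3/4\}$ the derivatives of $K^\alpha(z,\cdot)$ of order $N$ are bounded uniformly in $z$. Subtracting the Taylor polynomial at $z_0$, and using \eqref{N} and $r\le\mu\le1$, we get
\[
|P_\alpha a|\lesssim\frac{r^N+\mu^Nr^{N/2}}{(\mu^{2n-1}r^{n+1})^{\varepsilon}}
\le\min\big(r^{N-3n\varepsilon},\,\mu^{-(2n-1)\varepsilon}\big)+1 .
\]
This proves both positive assertions.

For the converse, let $r$ be small and $B=B^\varrho(2r\mathbf 1,r)$, so that $v_\alpha(B)\approx r^{3n}$. Let $g$ be the Legendre polynomial of degree $N$ for the interval $[7/4,9/4]$, extended by zero. Then $\int g(t)t^l\,dt$ vanishes for $l<N$ but not for $l=N$. Put
\[
a(t\eta)=c_0\,v_\alpha(B)^{-1/p}\,g(t/r)\,(r/t)^{2n-1}(1-t^2)^{-\alpha}\,\chi_{S(\mathbf 1,r/2)}(\eta).
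\]
For a small $c_0>0$ independent of $r$, conditions (1)--(3) of Definition \ref{atom} hold. To check (4), integrate in polar coordinates, and on each ray subtract from $t\mapsto\phi(t\eta)$ its Taylor polynomial of degree $N-1$ at $t=2r$. The remainder is at most $r^N\sum_{|J|=N}\|D^J_{z_0}\phi\|_{L^\infty(B)}\le\|\phi\|_{\mathcal S_N(B)}$. So $a$ is an atom. Since $\overline\eta_1^{\,N}=1+O(r)$ on $S(\mathbf 1,r/2)$,
\[
\|P_\alpha a\|_{p,\alpha}\gtrsim\Big|\frac{\partial^NP_\alpha a}{\partial z_1^N}(0)\Big|
\approx\Big|\int a(w)\,\overline w_1^{\,N}\,dv_\alpha(w)\Big|\approx r^{N-3n\varepsilon}.
\]
This is unbounded as $r\to0$ if $N<3n\varepsilon$.
\end{proof}

Hence \eqref{norm}, with the infimum over arbitrary series of projected atoms, holds exactly when $N\ge3n(1/p-1)$; otherwise the functions $f=P_\alpha a$ above violate it. The condition is automatic if $p=1$ or $n\le2$. It fails, for instance, for $n=4$, $\alpha=0$, $p=1/2$ and $N=N_{p,\alpha}=11$.

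\end{document}
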